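\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[cm]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{The number of languages accepted by nondeterministic finite automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In this paper, we estimate the number $G_k(n)$ of distinct languages over $k$
  letters that are accepted by nondeterministic finite automata with $n$ states.
  We prove that $G_k(n) = 2^{(k-1+o(1))n^2}$ for every fixed $k \geq 2$, and that
  $G_1(n) = 2^{\Theta(n)}$. The previous upper bounds, due to Domaratzki, Kisman,
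  and Shallit and to Pomerance, Robson, and Shallit, were $2^{(k+o(1))n^2}$ and
  $2^{O(n \log n)}$, respectively. It follows that the $n$-state automata over
  $k\geq 2$ letters have VC-dimension $(k-1+o(1))n^2$, and that almost every unary
  language has linear nondeterministic automaticity.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we count the languages that can be accepted by a nondeterministic
finite automaton with a given number of states. We denote by $G_k(n)$ the number
of languages over a fixed $k$-letter alphabet that are accepted by such an
automaton with $n$ states. Throughout, $0\in\N$ and logarithms are to base $2$.

An automaton is essentially a $k$-tuple of $n\times n$ boolean matrices, and so
the automata themselves are easy to count. The difficulty is that very different
automata can accept the same language. Domaratzki, Kisman, and
Shallit~\cite{DKS} showed in 2002 that, for $k\geq 2$ and up to factors linear in
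$n$, the number $G_k(n)$ lies between $2^{(k-1)n^2}$ and $2^{kn^2}$. The same gap
had appeared in 1993 in work of Ishigami and Tani~\cite[Theorem 4.1]{IT}, who
placed the VC-dimension of this class of languages between $(k-1)n^2$ and $kn^2$;
see also~\cite{KH}. For a single letter, not even the order of magnitude of
$\log G_1(n)$ was known. Pomerance, Robson, and Shallit~\cite{PRS} proved in 1997
that $G_1(n)\leq (cn/\log n)^n$ for a constant $c$, while the lower bounds
in~\cite{DKS} have the form $2^{n+o(n)}$. Lee and Shallit~\cite{LS} single out
the problem of finding good bounds for $G_k(n)$ as one that seems very difficult,
and we know of no later improvement to these estimates.

We determine $\log G_k(n)$ asymptotically when $k\geq 2$, and up to a constant
factor when $k=1$; see Table~\ref{tab:results}. The second-order term for
$k\geq 2$, and the constant for $k=1$, are not determined here.

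\begin{table}[ht]
  \centering
  \begin{tabular}{l|l|l|l}
    & previous lower bound & previous upper bound & this paper\\
    \hline
    $k\geq 2$ & $(k-1+o(1))n^2$ & $(k+o(1))n^2$ & $(k-1+o(1))n^2$\\
    $k=1$ & $(1+o(1))n$ & $(1+o(1))n\log n$ & between $1.12n$ and $O(n)$
  \end{tabular}
  \caption{Estimates of $\log G_k(n)$ for fixed $k$ and large $n$.}
  \label{tab:results}
\end{table}

Our approach has parallels in the work of Hivert, Mitchell, Smith, and
Wilson~\cite{HMSW} on minimal generating sets for monoids of boolean matrices.
They discard every element that decomposes as a product, and they detect
decompositions using row spaces and greedy multipliers. We apply a similar
principle to the description of a language: whatever decomposes should cost
almost nothing to describe. For $k\geq 2$, we approximate the short paths of an
automaton by a nilpotent semigroup, record bits only for some of its
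indecomposable elements, and prove a sharp bound on the number of bits required.
For $k=1$, we decompose long paths so that the language is described by vectors
in small row spaces, which we count using greedy multipliers.

Some other ingredients are also borrowed. The use of Szemer\'edi's Regularity
Lemma~\cite{Sz} for enumeration goes back to Erd\H{o}s, Frankl, and
R\"odl~\cite{EFR}. The description of a unary language by arithmetic progressions
attached to cycles is found in Chrobak~\cite{Chrobak}, and was used for
enumeration in~\cite{PRS}. Recording a submonoid of $\N$ by its least element in
each residue class is due to Ap\'ery~\cite{Apery}.

Section~\ref{sec:prelim} contains the notation and a lemma on row spaces.
Alphabets with at least two letters are the subject of Section~\ref{sec:many};
the bound on indecomposable elements is in Section~\ref{sec:systems}, and it is
applied to automata in Section~\ref{sec:skeletons}. Unary automata are treated in
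Section~\ref{sec:unary}, which can be read independently of
Section~\ref{sec:many}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Boolean matrices and automata}

All matrices have entries in the boolean semiring $\B=\{0,1\}$, where $1+1=1$. We
identify a vector or matrix with the set of positions of its $1$s, so that
$\subseteq$, $\cup$, $\setminus$, and $|\cdot|$ have their usual meanings. Row $i$
and column $j$ of a matrix $A$ are written $A(i,*)$ and $A(*,j)$.

Let $\Sigma$ be an alphabet of size $k$, and let $Q=\{1,\ldots,n\}$. An
\defn{automaton} $\A$ with $n$ states consists of a row vector $u\subseteq Q$ of
\defn{initial states}, a column vector $v\subseteq Q$ of \defn{final states}, and
an $n\times n$ matrix $A_a$ for every $a\in\Sigma$. If $w=a_1\cdots a_m$, then
$A_w=A_{a_1}\cdots A_{a_m}$; the empty word gives the identity matrix. The
language \defn{accepted} by $\A$ is $\{w\in\Sigma^* : uA_wv=1\}$. The definition
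of $G_k(n)$ customarily requires that $|u|=1$. Our lower bounds respect this
convention, and our upper bounds hold for arbitrary $u$.

\subsection{Row spaces}

The \defn{row space} $\Lambda(B)$ of a matrix $B$ is the set of all unions of rows
of $B$, including the empty union. The \defn{greedy multiplier} of a vector $x$
with respect to $B$ is the vector $\gamma=\{i : B(i,*)\subseteq x\}$. As
in~\cite[Section 3.1]{HMSW}, we have $x\in\Lambda(B)$ if and only if
$x=\gamma B$. This gives a good bound on $|\Lambda(B)|$ when many of the rows are
comparable.

\begin{lemma}\label{lem:chains}
  If $B$ has $c$ columns, and its rows can be partitioned into at most $r$ chains
  under containment, then $|\Lambda(B)|\leq\binom{c+r}{r}$.
\end{lemma}
\begin{proof}
  We may suppose that there are exactly $r$ chains, each containing the zero
  vector. Given $x\in\Lambda(B)$, let $b_i$ be the largest row in the $i$th chain
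  that is selected by the greedy multiplier of $x$, and let
  $x_i=b_1\cup\cdots\cup b_i$. Then $x_r=x$. Once $x_{i-1}$ is known, the possible
  values of $x_i$ form a chain, and so $x_i$ is determined by $|x_i|$. Hence $x$ is
  determined by the sequence $0\leq|x_1|\leq\cdots\leq|x_r|\leq c$.
\end{proof}

\subsection{Counting estimates}\label{sec:estimates}

We use two standard estimates. If $0<\alpha\leq1$, then a set of size $N$ has at
most $(e/\alpha)^{\alpha N}$ subsets of size at most $\alpha N$. In particular,
for every $\alpha>0$ it has at most $2^{O(\sqrt{\alpha}N)}$ such subsets, with an
absolute implied constant. Secondly, there are $2^{O(\sqrt N)}$ multisets of
positive integers with sum at most $N$; see~\cite{HR}.

\section{Automata over two or more letters}\label{sec:many}

In this section $k\geq2$ is fixed, and our goal is the following theorem.

\begin{thm}\label{thm:many}
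  If $k\geq2$, then $G_k(n)=2^{(k-1+o(1))n^2}$ as $n\to\infty$.
\end{thm}

We will divide the automata into $2^{o(n^2)}$ classes, each of which accounts for
at most $2^{(k-1)n^2}$ languages.

\subsection{Regular partitions}

Let $A$ be an $n\times n$ matrix and let $I,J\subseteq Q$ be non-empty. The
\defn{density} of $A$ on $I\times J$ is $d_A(I,J)=|A\cap(I\times J)|/(|I||J|)$. We
say that $I\times J$ is \defn{$\eps$-regular} for $A$ if
$|d_A(I',J')-d_A(I,J)|\leq\eps$ whenever $I'\subseteq I$, $J'\subseteq J$,
$|I'|\geq\eps|I|$, and $|J'|\geq\eps|J|$. The \defn{blocks} of a partition of $Q$
are the sets $I\times J$ where $I$ and $J$ are parts, possibly equal. We include
the usual proof of the version of the Regularity Lemma that we require.

\begin{lemma}[cf.~\cite{Sz}]\label{lem:regularity}
  For all $\eps>0$ and $r\in\N$ there is $M$ with the following property. Given
  any $n\geq 1$ and any $r$ matrices of size $n\times n$, there is a partition of
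  $Q$ into at most $M$ parts such that, for each of the matrices, the blocks that
  are not $\eps$-regular contain at most $\eps n^2$ positions in total.
\end{lemma}
\begin{proof}
  The energy of a partition is the sum of $|I||J|d_A(I,J)^2/n^2$ over all the
  matrices $A$ and blocks $I\times J$; it lies in $[0,r]$. Under a refinement, the
  term for $A$ and $I\times J$ increases by $|I||J|/n^2$ times the variance of the
  new densities over the positions of $I\times J$. Suppose that a partition with
  $m$ parts fails for $A$. Choose sets $I'$, $J'$ witnessing the irregularity of
  each irregular block, and refine by all of these sets. There are then at most
  $m4^m$ parts, the variance is at least $\eps^4$ on every irregular block, and so
  the energy increases by at least $\eps^5$. Starting from a single part, the
  process stops within $r\eps^{-5}$ steps.
\end{proof}

\subsection{Indecomposable elements}\label{sec:systems}

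A \defn{system} is a family $\Omega$ of $n\times n$ matrices $\Omega_w$, indexed by
the words $w$ with $1\leq|w|\leq3$, such that $\Omega_x\Omega_y\subseteq\Omega_{xy}$
whenever these three matrices are defined. For a system $\Omega$, we write
\[
  D_w=\bigcup_{w=xy}\Omega_x\Omega_y
  \qquad\text{and}\qquad
  P_w=\Omega_w\setminus D_w,
\]
where $x$ and $y$ are non-empty. The triples $(i,w,j)$ with $(i,j)\in\Omega_w$,
together with a zero, form a nilpotent semigroup in which
$(i,x,j)(j,y,q)=(i,xy,q)$ if $|xy|\leq 3$, and all other products are zero. The
matrices $P_w$ record its \defn{indecomposable} elements, which must belong to
every generating set.

A \defn{cut} is a set $C$ of words of length at most $2$ such that every word of
length $2$ has exactly one prefix in $C$. So either $C$ consists of the empty
word, or, for each $b\in\Sigma$, it contains either $b$ or all of $b\Sigma$. For
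$i\in Q$ and $a\in\Sigma$, we define
\[
  h(i,a)=\min_C\sum_{y\in C}|P_{ay}(i,*)|,
\]
where $C$ ranges over the cuts. Dually, $h^*(a,j)$ is the minimum of
$\sum_{x\in C}|P_{xa}(*,j)|$ as $C$ ranges over the reversals of cuts. We denote
the sums of all $kn$ values of $h$ and of $h^*$ by $h(\Omega)$ and $h^*(\Omega)$.

A row with many indecomposable elements forces many columns to be small. The next
proposition makes this precise, and is the source of the constant $k-1$.

\begin{prop}\label{prop:extremal}
  Every system $\Omega$ satisfies $\min\{h(\Omega),h^*(\Omega)\}\leq(k-1)n^2$.
\end{prop}
\begin{proof}
  Let $s$ and $t$ be the largest values of $h$ and $h^*$, respectively.
  Transposing every matrix and reversing every word exchanges $h$ and $h^*$, and so
  we may assume that $t\leq s\leq n$. We will show that $h^*(\Omega)\leq(k-1)n^2$.
  This is clear if $t\leq n/2$. We therefore suppose that $t>n/2$, and set
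  $\sigma=n-s$, so that $\sigma\leq n-t<t$. We refer to the pairs
  $(b,j)\in\Sigma\times Q$ as \emph{columns}, and to $\Omega_b(*,j)$ as the
  \emph{support} of $(b,j)$. Note that $h^*(b,j)$ is at most the size of the
  support.

  Choose $(i,a)$ with $h(i,a)=s$, and let $X=\Omega_a(i,*)$, so that $|X|\geq s$.
  For $b\in\Sigma$, let
  \[
    E_b=Q\setminus X\Omega_b,\qquad
    z_b=n-|\Omega_{ab}(i,*)|,\qquad
    h_b=\min\Big\{|P_{ab}(i,*)|,\ \sum_{c\in\Sigma}|P_{abc}(i,*)|\Big\}.
  \]
  The definition of $h(i,a)$, and the equality $D_{ab}(i,*)=X\Omega_b$, give
  \begin{equation}\label{eq:hb}
    \sum_b h_b\geq s
    \qquad\text{and}\qquad
    |E_b|=|P_{ab}(i,*)|+z_b\geq h_b+z_b.
  \end{equation}
  Call $(b,j)$ \emph{thin} if $j\in E_b$, and let $\nu$ be the number of thin
  columns. Then $\nu\geq s$ by~\eqref{eq:hb}. The support of a thin column is
  disjoint from $X$, and so has size at most $\sigma$. Hence
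  \begin{equation}\label{eq:budget}
    h^*(\Omega)\leq\nu\sigma+(kn-\nu)t.
  \end{equation}
  Since $\sigma<t\leq s\leq\nu$, the right-hand side is at most
  \[
    s\sigma+(kn-s)s=(k-1)n^2-(n-s)\big((k-1)n-2s\big).
  \]
  This proves the proposition for $k\geq3$.

  \medskip
  Suppose from now on that $\Sigma=\{1,2\}$, and let $\delta=n-\nu$. Since
  $\sigma\leq n-t$, the right-hand side of~\eqref{eq:budget} is at most
  \[
    (n-\delta)(n-t)+(n+\delta)t=n^2+\delta(2t-n),
  \]
  and so we may assume that $\delta>0$. Define the \emph{slack} of $(b,j)$ to be
  $\sigma-h^*(b,j)$ if it is thin, and $t-h^*(b,j)$ otherwise. The slacks are
  non-negative, and their sum is the difference between the two sides
  of~\eqref{eq:budget}. It suffices to show that this sum is at least
  $\delta(2t-n)$.

  Call a column \emph{light} if its support has size at most $\sigma-\delta$. Every
  light column has slack at least $\delta$. If $q\in P_{abc}(i,*)$, then
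  $(i,q)\notin\Omega_{ab}\Omega_c$, and so the support of $(c,q)$ is disjoint from
  $\Omega_{ab}(i,*)$. Its size is therefore at most $z_b$, and
  $z_b\leq\nu-s=\sigma-\delta$ by~\eqref{eq:hb}. Thus there are at least
  $\max\{h_1,h_2\}$ light columns, and we are done unless $h_1,h_2<2t-n$. In that
  case $h_1+h_2\geq t$ implies that $h_1,h_2>n-t$. So there are more than $n-t$
  light columns. Moreover, $|E_1|,|E_2|>n-t$ and $|E_1|+|E_2|=n-\delta$, whence
  \begin{equation}\label{eq:Eb}
    |E_1|,\ |E_2|<t-\delta.
  \end{equation}

  Now choose $(c,j)$ with $h^*(c,j)=t$, and let $Y$ be its support, so that
  $|Y|\geq t$. If $p\in P_{bc}(*,j)$, then $\Omega_b(p,*)$ is disjoint from $Y$.
  Since $|P_{1c}(*,j)|+|P_{2c}(*,j)|\geq t$, there are $t_1,t_2\in\N$ with
  $t_1+t_2=t$ such that at least $t_b$ rows of $\Omega_b$ are disjoint from $Y$.
  By~\eqref{eq:Eb}, for each $b$ we can mark exactly $\delta$ columns $(b,q)$ with
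  $q\in Y\setminus E_b$. A marked column $(b,q)$ is not thin and its support has
  size at most $n-t_b$, so its slack is at least $t-n+t_b$. If it is also light,
  then, as $t_b\leq s$, its slack is at least
  $t-\sigma+\delta\geq(t-n+t_b)+\delta$. The contributions of the light columns and
  of the marked columns may therefore be added, and the total slack is at least
  \[
    \delta(n-t)+\delta(t-n+t_1)+\delta(t-n+t_2)=\delta(2t-n).\qedhere
  \]
\end{proof}

\subsection{Skeletons}\label{sec:skeletons}

We now attach a system to an automaton $\A$. Fix $0<\eps<1/8$, and choose a
partition of $Q$ by applying Lemma~\ref{lem:regularity} to the matrices $A_w$ with
$1\leq|w|\leq3$. A block is \defn{dense} for $w$ if it is $\eps$-regular for $A_w$
and $A_w$ has density at least $2\eps$ on it. By induction on $|w|$, define
$\Omega_w$ to be the union of $D_w=\bigcup_{w=xy}\Omega_x\Omega_y$ and the blocks
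that are dense for $w$. Then $\Omega$ is a system, and every $\Omega_w$ and $D_w$
is a union of blocks. Outside the indecomposable positions, the system nearly
determines $A_w$.

\begin{lemma}\label{lem:approx}
  If $1\leq|w|\leq3$, then $|A_w\setminus\Omega_w|\leq3\eps n^2$ and
  $|D_w\setminus A_w|\leq5\eps n^2$.
\end{lemma}
\begin{proof}
  Every position in $A_w\setminus\Omega_w$ lies in an irregular block or in a block
  of density less than $2\eps$, which gives the first inequality.

  Let $I\times J$ be a block in $D_w$. There are a factorisation $w=xy$ and a part
  $K$ with $I\times K\subseteq\Omega_x$ and $K\times J\subseteq\Omega_y$. One of $x$
  and $y$ is a letter, and by symmetry we may assume that it is $y$. Then
  $K\times J$ is dense for $y$. Call $i\in I$ \emph{bad} if
  $|A_x(i,*)\cap K|<\eps|K|$. The matrix $A_y$ vanishes on
  $(A_x(i,*)\cap K)\times(J\setminus A_w(i,*))$, and so regularity implies that
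  $|J\setminus A_w(i,*)|<\eps|J|$ unless $i$ is bad.

  If $I\times K$ is dense for $x$, then, again by regularity, fewer than $\eps|I|$
  states are bad, and so $A_w$ has at most $2\eps|I||J|$ zeros in $I\times J$. This
  covers every word of length $2$. Otherwise $|x|=2$ and $I\times K\subseteq D_x$,
  and we have just shown that $A_x$ has at most $2\eps|I||K|$ zeros in $I\times K$.
  Each bad state accounts for more than $|K|/2$ of these. Hence at most $4\eps|I|$
  states are bad, and $A_w$ has at most $5\eps|I||J|$ zeros in $I\times J$.
\end{proof}

The \defn{skeleton} of $\A$ consists of the system $\Omega$, the matrices
$S_w=A_w\setminus P_w$ for $1\leq|w|\leq3$, and the vectors $uA_w$ and $A_wv$ for
$0\leq|w|\leq2$. If $w$ is empty, we let $S_w$ be the identity matrix.

\begin{cor}\label{cor:skeletons}
  The number of skeletons is at most $2^{c_1\sqrt{\eps}\,n^2+c_2n}$, where $c_1$
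  depends only on $k$, and $c_2$ only on $k$ and $\eps$.
\end{cor}
\begin{proof}
  There are at most $M^n$ partitions, and a bounded number of systems for each of
  them. The vectors require $O(k^2n)$ bits. By Lemma~\ref{lem:approx}, $S_w$ differs
  from $D_w$ in at most $8\eps n^2$ positions, and the first estimate of
  Section~\ref{sec:estimates} applies.
\end{proof}

It remains to count the languages with a given skeleton. We do not attempt to
recover the rows of the matrices $A_a$, but only their images in certain row
spaces.

\begin{lemma}\label{lem:signature}
  The automata with a given skeleton, whose system is $\Omega$, accept at most
  $2^{\min\{h(\Omega),h^*(\Omega)\}}$ distinct languages.
\end{lemma}
\begin{proof}
  We prove the bound $2^{h(\Omega)}$; the other is dual. For each $i\in Q$ and
  $a\in\Sigma$, fix a cut $C_{i,a}$ attaining $h(i,a)$. Let $B_{i,a}$ be the matrix
  whose columns are indexed by the pairs $(y,q)$ with $y\in C_{i,a}$ and
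  $q\in P_{ay}(i,*)$, the column indexed by $(y,q)$ being $S_y(*,q)$. This matrix
  depends only on the skeleton, and has $h(i,a)$ columns. Hence the family of
  vectors
  \begin{equation}\label{eq:signature}
    A_a(i,*)B_{i,a}\in\Lambda(B_{i,a})\qquad(i\in Q,\ a\in\Sigma)
  \end{equation}
  takes at most $2^{h(\Omega)}$ values. Suppose that $\A$ and $\A'$ have the given
  skeleton and the same vectors~\eqref{eq:signature}. They have the same $u$ and
  $v$, and so, by symmetry, they accept the same language provided that
  $A_wv\subseteq A'_wv$ for all $w$. We prove this by induction on $|w|$. For
  $|w|\leq2$, these vectors are part of the skeleton.

  Let $|w|\geq3$ and $i\in A_wv$, and write $w=ayz$ with $a\in\Sigma$ and
  $y\in C_{i,a}$. There are states $j$ and $q$ with $(i,j)\in A_a$, $(j,q)\in A_y$,
  and $q\in A_zv$. By induction, $j\in A'_{yz}v$ and $q\in A'_zv$. It is therefore
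  enough to show that $(i,j)\in A'_a$ or $(i,q)\in A'_{ay}$.

  If $(i,j)\notin P_a$, then $(i,j)\in S_a\subseteq A'_a$. If $(i,q)\notin P_{ay}$,
  then $(i,q)\in S_{ay}\subseteq A'_{ay}$. In the remaining case
  $(i,j)\in\Omega_a$ and $(i,ay,q)$ is indecomposable, and so either $y$ is empty or
  $(j,q)\notin\Omega_y$. Either way, $(j,q)\in S_y$. Thus $A_a(i,*)B_{i,a}$ has a $1$
  in position $(y,q)$, and so does $A'_a(i,*)B_{i,a}$. This says that
  $(i,q)\in A'_aS_y\subseteq A'_{ay}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
  By Proposition~\ref{prop:extremal}, Corollary~\ref{cor:skeletons}, and
  Lemma~\ref{lem:signature},
  \[
    \log G_k(n)\leq(k-1)n^2+c_1\sqrt{\eps}\,n^2+c_2n,
  \]
  and $\eps$ may be taken arbitrarily small.

  The lower bound is known~\cite{DKS, IT}, and we recall the construction. Let one
  letter $a$ act as the cycle $(1\ 2\ \cdots\ n)$, and let $n$ be the only initial
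  and the only final state. For $b\neq a$ and $i,j\in Q$, the word $a^iba^{n-j}$ is
  accepted if and only if $(i,j)\in A_b$. Hence the $2^{(k-1)n^2}$ choices of the
  other matrices give distinct languages.
\end{proof}

The \defn{VC-dimension} of a class of languages is the largest size of a set $W$
of words such that every subset of $W$ has the form $W\cap L$ with $L$ in the
class. It is at most the logarithm of the size of the class, and the words
$a^iba^{n-j}$ above form such a set $W$. This proves the following.

\begin{cor}
  For fixed $k\geq2$, the class of languages accepted by $n$-state automata over
  $k$ letters has VC-dimension $(k-1+o(1))n^2$.
\end{cor}

\section{Unary automata}\label{sec:unary}

We now turn to the case $k=1$, where we prove the following theorem.

\begin{thm}\label{thm:unary}
  There is a constant $C$ such that
  $49^{\lfloor(n-1)/5\rfloor}\leq G_1(n)\leq C^n$ for all $n\geq1$.
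\end{thm}

Apart from its short words, the language of a unary automaton is a union of at
most $n$ arithmetic progressions. Listing their first terms takes $O(n\log n)$
bits. We avoid the logarithm by showing that a progression which starts late comes
from a walk with many decompositions, so many that a sparse random sample is
likely to contain one of them.

\subsection{Rays and patterns}

We regard a unary automaton as a digraph on $Q$, and its language as the set
$L\subseteq\N$ of lengths of \defn{accepting walks}, that is, walks from an initial
state to a final state. The lengths of the closed walks at a state $p$ form a
submonoid $M_p$ of $\N$. We call $p$ \defn{cyclic} if $M_p\neq\{0\}$, and then
$g_p\leq n$ denotes the least positive element of $M_p$.

For $1\leq g\leq n$, let $L_g$ be the set of lengths of the accepting walks that
visit some state $q$ with $g\in M_q$. Then $L_g+g\subseteq L_g\subseteq L$. Hence
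every non-empty intersection of $L_g$ with a residue class modulo $g$ has the form
$m+g\N$. We call this set a \defn{ray}, with \defn{modulus} $g$ and \defn{start}
$m$.

For every ray $m+g\N$ we fix a \defn{witness}: an accepting walk $q_0,\ldots,q_m$
together with an index $\mu$ such that $g\in M_{q_\mu}$. A \defn{loop at $p$} of
the witness is a segment $q_i,\ldots,q_j$ between two consecutive visits to $p$,
other than one with $i<\mu<j$. We write $x_p$ for the number of loops at $p$. The
witness visits $p$ at most $x_p+2$ times.

\begin{lemma}\label{lem:witness}
  The witness of a ray $m+g\N$ has the following properties:
  \begin{enumerate}[label={\rm (\roman*)}]
    \item if it visits a cyclic state $p$, then $m+g\N\subseteq L_{g_p}$ and
      $x_pg_p\leq m$;
    \item if a non-empty set of loops at $p$ has total length $c$, then $c\in M_p$,
      $m-c+M_p+g\N\subseteq L$, and $g$ does not divide $c$;
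    \item $\sum_p x_p>m-2n$ and $m<2n^2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \textbf{(i).} Inserting closed walks of length $g$ at $q_\mu$ gives accepting
  walks that still visit $p$. Every loop at $p$ has length at least $g_p$.

  \noindent\textbf{(ii).} The loops concatenate to a closed walk at $p$. Deleting
  them leaves an accepting walk of length $m-c$ which visits both $p$ and $q_\mu$.
  This gives the containment, and shows that $m-c\in L_g$. Since $m$ is the least
  element of $L_g$ in its residue class, $g$ does not divide $c$.

  \noindent\textbf{(iii).} We have $m+1\leq\sum_p(x_p+2)$. Among any $g$ integers,
  some non-empty subfamily has sum divisible by $g$. So $x_p\leq g-1$ by (ii), and
  $m<n(g+1)\leq2n^2$.
\end{proof}

Part (ii) suggests describing many rays at once. A \defn{pattern} with
\defn{modulus} $g$ is a triple $(g,\rho,N)$, where $0\leq\rho<g$ and $N$ is a
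submonoid of $\N$. Its \defn{translates} are the sets $m'+N+g\N$ with
$m'\in\rho+g\N$; they form a chain under containment. Let $\Pi$ be a set of
patterns, let $T\in\N$, and let $L\subseteq\N$. We define $\Pi_T(L)$ to be the
union of the sets $m+g\N$ such that $m\leq T$ and $m\in X\subseteq L$ for some
translate $X$ of a pattern in $\Pi$ with modulus $g$. Clearly
$\Pi_T(L)\subseteq L$.

\begin{lemma}\label{lem:patterns}
  Suppose that $|\Pi|\leq r$, and that the distinct moduli in $\Pi$ have sum at
  most $S$. Then, as $L$ varies, $\Pi_T(L)$ takes at most $\binom{T+1+S+r}{r}$
  values.
\end{lemma}
\begin{proof}
  We form a matrix $B$ whose columns are indexed by $0,\ldots,T$ and by the pairs
  $(g,\rho)$, where $g$ is a modulus in $\Pi$ and $0\leq\rho<g$. A translate $X$ of
  a pattern with modulus $g$ contributes the row with $1$s in the positions $m$ and
  $(g,m\bmod g)$, for all $m\in X$ with $m\leq T$. The distinct rows can be
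  partitioned into at most $r$ chains.

  Let $x\in\Lambda(B)$ be the union of the rows of the translates contained in $L$.
  An integer $m\leq T$ belongs to $\Pi_T(L)$ if and only if $m\in x$. An integer
  $m>T$ belongs to $\Pi_T(L)$ if and only if $(g,m\bmod g)\in x$ for some $g$. So
  $x$ determines $\Pi_T(L)$, and Lemma~\ref{lem:chains} applies.
\end{proof}

\subsection{Sampling decompositions}

Fix an automaton, and let $\theta\geq2$ be a power of $2$. We choose the following
random sets, all choices being independent:
\begin{itemize}
  \item $U$ contains each cyclic state $p$ with probability $1/(\theta g_p)$;
  \item $H$ contains each cyclic state $p$ with probability $\min\{1,\theta/g_p\}$;
  \item $Y$ contains each of $0,\ldots,n-1$ with probability $\theta^{-2}$;
  \item $Z_l$, for each integer $0\leq l\leq\log n$, contains each of
    $0,\ldots,n-1$ with probability $2^{-l}\theta^{-2}$.
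\end{itemize}
For a cyclic state $p$, let $l(p)=\lfloor\log(n/g_p)\rfloor$, and let $N_p$ be the
submonoid of $M_p$ generated by
\[
  \{g_p\}\cup\{c\in M_p : c\leq8\theta^5g_p\text{ and }(c\bmod g_p)\in Y\}.
\]
We say that a ray $m+g\N$ is \defn{caught} if at least one of the following holds:
\begin{enumerate}[label={\rm (\alph*)}]
  \item its witness visits a state in $U$;
  \item for some $p\in H$, a non-empty set of loops at $p$ of its witness has total
    length $c\in N_p$, and $(m-c)\bmod g$ belongs to $Z_{l(p)}$.
\end{enumerate}

\begin{lemma}\label{lem:caught}
  A ray with start greater than $\theta^8n$ is caught with probability at least
  $1-64/\theta$.
\end{lemma}
\begin{proof}
  Let the ray be $m+g\N$, and let $\Gamma$ be the sum of $1/g_p$ over the distinct
  cyclic states $p$ visited by its witness. If $\Gamma\geq\theta^2$, then (a) fails
  with probability at most $e^{-\Gamma/\theta}\leq e^{-\theta}$, which is enough. We
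  suppose that $\Gamma<\theta^2$, and show that (b) is likely by revealing $H$, then
  $Y$, and then the sets $Z_l$.

  Call a cyclic state $p$ \emph{heavy} if $x_pg_p\geq m/(4\theta^2)$. The other
  states contribute at most $m\Gamma/(4\theta^2)\leq m/4$ to $\sum_px_p$, and this
  sum exceeds $m-2n\geq m/2$. Hence, by Lemma~\ref{lem:witness}(i),
  \[
    \sum_{p\text{ heavy}}\frac1{g_p}\geq\sum_{p\text{ heavy}}\frac{x_p}{m}
    \geq\frac14.
  \]
  So $H$ contains a heavy state, except with probability at most $e^{-\theta/4}$.
  Fix such a state $p$, and let $l=l(p)$.

  At most $m/(8\theta^2g_p)\leq x_p/2$ loops at $p$ are longer than $8\theta^2g_p$.
  The number of the other loops at $p$ is therefore at least
  \[
    \frac{x_p}{2}\geq\frac{m}{8\theta^2g_p}\geq\frac{\theta^6n}{8g_p}
    \geq\frac{2^l\theta^6}{8}.
  \]
  From these we form $\beta=2^l\theta^3/8$ disjoint batches of $\theta^3$ loops each.
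  A batch \emph{succeeds} if one of its non-empty subsets has total length in $N_p$.
  List the loops in a batch, and consider the $\theta^3$ non-empty partial sums of
  their lengths. These belong to $M_p$ and are at most $8\theta^5g_p$. If two are
  congruent modulo $g_p$, then their difference lies in $N_p$ and the batch
  succeeds. Otherwise they have $\theta^3$ distinct residues, and the batch succeeds
  if one of these lies in $Y$. Thus a batch fails with probability at most
  $(1-\theta^{-2})^{\theta^3}\leq e^{-\theta}$. By Markov's inequality, at least
  $\beta/2$ batches succeed, except with probability at most $2e^{-\theta}$.

  In each successful batch, choose a non-empty subset with total length in $N_p$,
  and let $c_j\in N_p$ be the total length of the first $j$ chosen subsets. By
  Lemma~\ref{lem:witness}(ii), the numbers $m-c_j$ are pairwise incongruent modulo
  $g$. The probability that none of their residues lies in $Z_l$ is at most
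  $\exp(-2^{-l}\theta^{-2}\beta/2)=e^{-\theta/16}$.

  Altogether, (b) fails with probability at most $4e^{-\theta/16}\leq64/\theta$.
\end{proof}

\subsection{The upper bound}

Let $\G\subseteq\{1,\ldots,n\}$ and $K\subseteq\N$. We say that $(\G,K)$
\defn{describes} an automaton \defn{at level $T$} if its language is the union of
$K$ and those of its rays that have modulus in $\G$ and start greater than $T$. We
write $\|\G\|$ for the sum of the elements of $\G$. The next lemma shows that
raising the level becomes cheaper as the level grows.

\begin{lemma}\label{lem:step}
  Let $\theta\geq2$ be a power of $2$ with $\theta^8\leq2n$, and let $(\G,K)$ satisfy
  $\|\G\|\leq11n$. There is a family of at most $2^{O(n/\sqrt\theta)}$ pairs
  $(\G',K')$, all with $\|\G'\|\leq\|\G\|+10n/\theta$, such that every $n$-state
  automaton described by $(\G,K)$ at level $\theta^8n$ is described by one of these
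  pairs at level $(2\theta)^8n$. The implied constant is absolute.
\end{lemma}
\begin{proof}
  Fix such an automaton, with language $L$, and put $T=(2\theta)^8n$. Let
  $\mathcal{R}$ be the set of its rays with modulus in $\G$ and start in
  $(\theta^8n,T]$, so that $|\mathcal{R}|\leq11n$. Consider the following six random
  variables.
  \[
    \renewcommand{\arraystretch}{1.3}
    \begin{array}{l|l}
      \text{variable} & \text{upper bound on its mean}\\
      \hline
      \xi_1=\sum_{p\in U}g_p & n/\theta\\
      \xi_2=\sum_{p\in H}g_p & \theta n\\
      \xi_3=|Y|+\sum_l2^{l/2}|Z_l| & 5n/\theta\\
      \xi_4=\sum_{p\in H}|Y\cap[0,g_p)| & n/\theta\\
      \xi_5=\sum_{g\in\G}\sum_{p\in H}|Z_{l(p)}\cap[0,g)| & 22n/\theta\\
      \xi_6=\text{the number of rays in $\mathcal{R}$ that are not caught}
        & 704n/\theta
    \end{array}
  \]
  The bound for $\xi_5$ uses $2^{-l(p)}\leq2g_p/n$, that for $\xi_6$ follows from
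  Lemma~\ref{lem:caught}, and the others are immediate. By Markov's inequality, we
  can fix an outcome in which every variable is at most $10$ times the stated bound.

  Let $\G'=\G\cup\{g_p : p\in U\}$, so that $\|\G'\|\leq\|\G\|+10n/\theta$. Let $\Pi$
  consist of the patterns:
  \begin{enumerate}[label={\rm (\arabic*)}]
    \item $(g_p,\rho,\{0\})$, for $p\in U$ and $0\leq\rho<g_p$;
    \item $(g,\rho,N_p)$, for $g\in\G$, $p\in H$, and $\rho\in Z_{l(p)}\cap[0,g)$;
    \item $(g,m\bmod g,\{0\})$, for each ray $m+g\N$ in $\mathcal{R}$ that is not
      caught.
  \end{enumerate}
  We set $K'=K\cup\Pi_T(L)$, which is contained in $L$.

  To see that $(\G',K')$ describes the automaton at level $T$, we must show that
  every ray $m+g\N$ in $\mathcal{R}$ is covered by $K'$ and the rays with modulus in
  $\G'$ and start greater than $T$. If it satisfies (a), then it lies in $L_{g_p}$
  for some $p\in U$, by Lemma~\ref{lem:witness}(i). This set is the union of the rays
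  with modulus $g_p\in\G'$, and those with start at most $T$ lie in $K'$ because of
  the patterns (1). If it satisfies (b), then $m-c+N_p+g\N$ is a translate of a
  pattern (2). This translate contains $m$, and is contained in $L$ by
  Lemma~\ref{lem:witness}(ii), so the ray lies in $K'$. If the ray is not caught,
  then it lies in $K'$ because of the patterns (3).

  It remains to count the pairs $(\G',K')$ that arise as the automaton varies. The
  pair $(\G',\Pi)$ is determined by $\G$ and the following data, which we count
  using Section~\ref{sec:estimates}.
  \begin{itemize}
    \item The set $\{g_p : p\in U\}\subseteq[1,10n/\theta]$. There are at most
      $2^{10n/\theta}$ possibilities.
    \item The numbers $g_p$ for $p\in H$, listed in non-decreasing order. Their sum
      is at most $10\theta n$, so there are $2^{O(\sqrt{\theta n})}$ possibilities.
      Here $\sqrt{\theta n}\leq n/\sqrt\theta$, because $\theta^2\leq n$.
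    \item The sets $Y$ and $Z_l$. Since $|Y|\leq50n/\theta$ and
      $|Z_l|\leq50\cdot2^{-l/2}n/\theta$, the logarithm of the number of
      possibilities is $O(\sum_l2^{-l/4}n/\sqrt\theta)=O(n/\sqrt\theta)$.
    \item The monoids $N_p$ for $p\in H$, in the order of the above list. To specify
      $N_p$ it suffices to give, for each $y\in Y\cap[0,g_p)$, the least $c\in M_p$
      with $c\equiv y\pmod{g_p}$ and $c\leq8\theta^5g_p$, or to say that there is
      none. By the bound on $\xi_4$, there are at most $(8\theta^5+2)^{10n/\theta}$
      possibilities in total.
    \item The patterns (3). These correspond to $O(n/\theta)$ of the at most $11n$
      pairs $(g,\rho)$ with $g\in\G$ and $0\leq\rho<g$, so there are
      $2^{O(n/\sqrt\theta)}$ possibilities.
  \end{itemize}
  Hence there are $2^{O(n/\sqrt\theta)}$ possible pairs $(\G',\Pi)$. Finally,
  $|\Pi|\leq\xi_1+\xi_5+\xi_6=O(n/\theta)$ and $T+1+\|\G'\|=O(\theta^8n)$. By
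  Lemma~\ref{lem:patterns}, each $\Pi$ gives at most $2^{O((n/\theta)\log\theta)}$
  sets $K'$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:unary}]
  Given an automaton with language $L$, let $\G$ be the set of lengths in a maximal
  family of vertex-disjoint directed cycles, so that $\|\G\|\leq n$. A walk of
  length at least $n$ contains a cycle, and so meets a cycle of the family. Thus
  every $m\in L$ with $m\geq n$ belongs to a ray with modulus in $\G$. Let $K$ be the
  union of $L\cap[0,2^8n]$ and the rays with modulus in $\G$ and start at most
  $2^8n$. Then $(\G,K)$ describes the automaton at level $2^8n$. This pair is
  determined by $\G$, by $L\cap[0,2^8n]$, and by a subset of the at most $n$ residue
  classes with modulus in $\G$. So only $2^{O(n)}$ pairs occur.

  We apply Lemma~\ref{lem:step} with $\theta=2,4,8,\ldots$ for as long as
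  $\theta^8\leq2n$. This is permitted, since the sum of the moduli never exceeds
  $n+10n\sum_{j\geq1}2^{-j}=11n$. At the end, every automaton is described at a
  level greater than $2n^2$ by a pair from a fixed family, the logarithm of whose
  size is
  \[
    O(n)+\sum_{j\geq1}O(2^{-j/2}n)=O(n).
  \]
  By Lemma~\ref{lem:witness}(iii), no ray starts beyond this level, and so the
  second component of the pair is the language of the automaton.
\end{proof}

The \defn{nondeterministic automaticity} $\mathrm{na}_L(m)$ of $L\subseteq\N$ is the
least number of states of an automaton whose language agrees with $L$ on
$\{0,\ldots,m\}$. It is always at most $m+1$. It was shown in~\cite{PRS} that
$\mathrm{na}_L(m)=\Omega(m/\log m)$ for almost all $L$, with respect to the
fair coin-tossing measure. The upper bound in Theorem~\ref{thm:unary} gives the
true order.

\begin{cor}
  There is $c>0$ such that almost every $L\subseteq\N$ satisfies
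  $\mathrm{na}_L(m)>cm$ for all sufficiently large $m$.
\end{cor}
\begin{proof}
  The probability that $\mathrm{na}_L(m)\leq cm$ is at most $C^{cm}2^{-m-1}$. This
  is summable when $C^c<2$, and the Borel--Cantelli Lemma applies.
\end{proof}

\subsection{The lower bound}

Since $49^{1/5}>2.17$, the remaining half of Theorem~\ref{thm:unary} shows that
$G_1(n)$ is not of the form $2^{n+o(n)}$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:unary}]
  Let $d=\lfloor(n-1)/5\rfloor$; we may assume that $d\geq1$. Take two disjoint cycles
  \[
    p_0\to p_1\to\cdots\to p_{2d-1}\to p_0
    \qquad\text{and}\qquad
    q_0\to q_{3d-1}\to\cdots\to q_1\to q_0,
  \]
  and sets of integers $X\subseteq[0,2d)$, $Y\subseteq[0,3d)$, and
  $Z\subseteq[3d,5d)$. Let the initial states be $p_0$ and the $q_y$ with $y\in Y$,
  and let the final states be $q_0$ and the $p_x$ with $x\in X$. For every $z\in Z$,
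  add one edge $p_i\to q_j$ with $i+j+1=z$. The language accepted is
  \[
    L=(X+2d\N)\cup(Y+3d\N)\cup(Z+2d\N+3d\N),
  \]
  and one further state suffices to make the initial state unique.

  The sets $\{m\in\N : r+md\notin L\}$, for $0\leq r<d$, can be chosen independently.
  Each can be the complement of any set
  $(X'+2\N)\cup(Y'+3\N)\cup(Z'+2\N+3\N)$ with $X'\subseteq\{0,1\}$,
  $Y'\subseteq\{0,1,2\}$, and $Z'\subseteq\{3,4\}$. The following distinct
  complements occur:
  \begin{itemize}
    \item for $Z'=\varnothing$, the empty set and $3\cdot7=21$ infinite sets;
    \item for $Z'=\{4\}$, the $3$ non-empty subsets of $\{0,2\}$, the $7$ non-empty
      subsets of $\{1,3,5\}$, and the $6$ unions of the sets $\{0,3\}$, $\{1\}$,
      $\{2,5\}$ that contain an even number;
    \item for $Z'=\{3\}$, the $8$ subsets of $\{0,1,2,4\}$ containing $4$;
    \item for $Z'=\{3,4\}$, the sets $\{0,1\}$, $\{1,2\}$, and $\{0,1,2\}$.
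  \end{itemize}
  There are $22+16+8+3=49$ of these, and so $G_1(n)\geq G_1(5d+1)\geq49^d$.
\end{proof}

\end{document}
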